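# Lorentz boosts and global existence of prestressed nonlinear elastic waves

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The subject of this article is the global existence of small waves in a homogeneous, isotropic, hyperelastic medium which fills $\mathbb R^3$ and is prestressed by a uniform dilation. John showed that small elastic waves exist almost globally [4], and that spherically symmetric ones break down in a genuinely nonlinear material [3]. Sideris [12] and Agemi [1] proved global existence under the complementary null condition, improving on [11]. We give a short proof of this theorem in the form stated in [12].

The difficulty is that the system has two speeds, so that it is not Lorentz invariant. Agemi estimates the fundamental solution. Sideris, building on [8], bounds second derivatives in $L^2$ with weights adapted to the two characteristic cones and proves a family of Sobolev inequalities with the same weights. He then treats separately the interior region, the resonant interactions and the nonresonant ones. The closest work to ours is that of Zha and Peng [15], summarized in [14], who showed that the Helmholtz decomposition can replace the local projections of [12]. They retain the weighted norms and weighted Sobolev inequalities, and they compute the nonlinearity explicitly. They also need fewer derivatives, a point we do not pursue.

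Our proof rests on two remarks. First, *a boost can be estimated without being commuted through the equation.* For any function $\phi$, the vector field $c^2t\nabla\phi+x\,\partial_t\phi$ has divergence and curl
$$
(t\partial_t+x\cdot\nabla+3)\partial_t\phi-t(\partial_t^2-c^2\Delta)\phi
\qquad\text{and}\qquad -x\wedge\nabla\partial_t\phi .
$$
Plancherel's theorem therefore bounds its gradient in $L^2$. We apply this to each Helmholtz component of the displacement, with its own speed. Second, at every point the displacement gradient lies within $t^{-1}$ times the boosts and the scaling derivatives of a subspace on which the cubic part of the stored energy vanishes. Hölder's inequality then gives the integrable rate $t^{-4/3}$. No weights along the cones occur in any norm, the decay estimates need no cut-offs or list of interactions, and the nonlinearity is never computed.

The remaining ingredients are borrowed, although they are proved below. The vector fields, the commutation formula, and the scheme of a slowly growing high energy and a bounded low energy come from [12]. The use of the Helmholtz projections is that of [15]. Expressing derivatives through boosts, and the Sobolev inequality on spherical shells, go back to Klainerman [6], [7]. The div-curl identity is an unweighted counterpart of the estimate of Klainerman and Sideris [8], and a related elliptic argument appears in [9]. Bounds in $L^6$, derived there from the weighted norms, are used in [13].

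The rest of this introduction fixes the notation and states the theorem. Section 2 records the structure of the two sides of the equation, and Section 3 contains the proof.

1.1. *Notation.* We write $\partial=(\partial_t,\nabla)$, $r=|x|$, $\omega=x/r$, $\partial_r=\omega\cdot\nabla$ and $\langle t\rangle=(1+t^2)^{1/2}$. The $L^p(\mathbb R^3)$ norm at a fixed time is $\|\cdot\|_p$. The matrix $\nabla v$ has the entry $\partial_\ell v^i$ in row $i$ and column $\ell$, and $p\otimes q=pq^T$. Repeated Latin indices are summed. Constants, including those implied by $\lesssim$, depend only on the material and on the parameters $\lambda$ and $\kappa$ below.

Set
$$
\Omega=x\wedge\nabla,\qquad S=t\partial_t+r\partial_r,\qquad
\widetilde\Omega_\ell v=\Omega_\ell v-e_\ell\wedge v,\qquad \widetilde S=S-1 .
$$
The eight operators $\Gamma=(\partial,\widetilde\Omega,\widetilde S)$ generate the space-time translations and the maps
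$$
Rv(t,x)=s^{-1}Q\,v(st,sQ^Tx),\qquad s>0,\quad Q\in SO(3). \tag{1.1}
$$
For a word $a=(a_1,\dots,a_j)$ of length $|a|=j$, put $\Gamma^a=\Gamma_{a_1}\cdots\Gamma_{a_j}$. The commutators $[\partial,\Gamma]$ lie in the span of $\partial$, and $\Omega,S$ differ from $\widetilde\Omega,\widetilde S$ by constant matrices. Hence
$$
|Y_1\cdots Y_j\,\partial v|\lesssim\sum_{|a|\le j}|\partial\Gamma^av|,\qquad Y_i\in\{\partial,\Omega,S\}. \tag{1.2}
$$

With the speeds $c_1,c_2$ and the operator $L$ of Section 1.2, the energies are
$$
E_1(v)=\tfrac12\int\big[|\partial_tv|^2+c_2^2|\nabla v|^2+(c_1^2-c_2^2)(\nabla\cdot v)^2\big]dx,
\qquad E_k(v)=\sum_{|a|\le k-1}E_1(\Gamma^av).
$$
We also use the auxiliary quantity
$$
X_k(v)=E_k^{1/2}(v)+\langle t\rangle\sum_{|a|\le k-2}\|L\Gamma^av\|_2 . \tag{1.3}
$$
Thus $X_1=E_1^{1/2}$ and $X_k(\Gamma^av)\le X_{k+|a|}(v)$.

Let $\Lambda=(\nabla,\widetilde\Omega,r\partial_r-1)$, and let $H^k_\Lambda$ be the space of $f$ with $\Lambda^af\in L^2$ for $|a|\le k$. The solution space $\dot H^\kappa_\Gamma(T)$ is the closure of $C^\infty([0,T];C_0^\infty(\mathbb R^3)^3)$ in the norm $\sup_{0\le t<T}E_\kappa^{1/2}$. Additive constants play no role, and we normalize $u(0)\in L^6$.

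1.2. *The equations of motion.* The stored energy $\sigma(F)$ is smooth and satisfies $\sigma(QF)=\sigma(FQ)=\sigma(F)$ for $Q\in SO(3)$. The deformation is $\lambda x+u(t,x)$ with $\lambda>0$. As in [12], the equations of motion, truncated at second order, are
$$
Lu=N(u,u),\qquad N(v,w)^i=B^{ijk}_{\ell mn}\,\partial_\ell(\partial_mv^j\,\partial_nw^k), \tag{1.4}
$$
where $L$ is the linearized operator and $B=D^3\sigma(\lambda I)$. We regard $B$ as the symmetric trilinear form $B(F,G,H)=B^{ijk}_{\ell mn}F^i_\ell G^j_mH^k_n$ on matrices. The map $F\mapsto QFQ^T$ preserves $\sigma$ and fixes $\lambda I$, so
$$
B(QFQ^T,QGQ^T,QHQ^T)=B(F,G,H),\qquad Q\in SO(3). \tag{1.5}
$$

1.3. *The global existence theorem.* The hypotheses are hyperbolicity,
$$
L=(\partial_t^2-c_2^2\Delta)I-(c_1^2-c_2^2)\nabla\otimes\nabla,\qquad c_1^2>\tfrac43c_2^2>0, \tag{H}
$$
and the null condition,
$$
B(\xi\otimes\xi,\xi\otimes\xi,\xi\otimes\xi)=0\quad\text{for all }\xi\in S^2. \tag{N}
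$$

THEOREM 1.1 (Sideris [12]). *Let $\lambda>0$ be such that* (H) *and* (N) *hold, and let $\kappa\ge9$. There are constants $C_0,\varepsilon_0>0$ with the following property. If $0<\varepsilon<\varepsilon_0$, $\partial u(0)\in H_\Lambda^{\kappa-1}$, and*
$$
E_{\kappa-2}(u(0))\exp\big[C_0E_\kappa^{1/2}(u(0))\big]\le\varepsilon, \tag{1.6}
$$
*then the initial value problem for* (1.4) *has a unique global solution, which lies in $\dot H^\kappa_\Gamma(T)$ for every $T>0$. For all $t\ge0$,*
$$
E_{\kappa-2}(u(t))\le\varepsilon,\qquad E_\kappa(u(t))\le2E_\kappa(u(0))\langle t\rangle^{C_0\sqrt\varepsilon}. \tag{1.7}
$$

Until Section 3.6, the functions $u,v,w,z$ are smooth and compactly supported in $x$, locally uniformly in $t$.

## 2. Preliminaries

2.1. *The linear operator.* Split $v$ into its Helmholtz components,
$$
v=v_1+v_2,\qquad v_1=\nabla\Delta^{-1}(\nabla\cdot v).
$$
The matrix $\nabla v_1$ is symmetric, and $\nabla v_2$ has trace zero. Both components are smooth, and their spatial derivatives of order $j\ge0$ are $O(r^{-3-j})$ at infinity, which justifies the use of Plancherel's and Sobolev's inequalities below.

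The maps $v\mapsto v_\alpha$ are orthogonal projections in $L^2$. They commute with translations and with the maps (1.1), hence with $\Gamma$ and $L$. Together with (H), this gives
$$
Lv_\alpha=(\partial_t^2-c_\alpha^2\Delta)v_\alpha,\qquad X_k(v_\alpha)\lesssim X_k(v),\qquad\alpha=1,2. \tag{2.1}
$$
We define the matrix of boosts of each component and a scalar function $Zv$ by
$$
K_\alpha v=c_\alpha^2t\,\nabla v_\alpha+\partial_tv_\alpha\otimes x,
\qquad Zv=\sum_{\alpha=1,2}\big(|K_\alpha v|+|Sv_\alpha|\big). \tag{2.2}
$$

2.2. *The nonlinearity.* The nonlinearity enters the energy identity through the symmetric form
$$
J(z,v,w)=\int B(\nabla z,\nabla v,\nabla w)\,dx=-\int\langle z,N(v,w)\rangle\,dx. \tag{2.3}
$$
The gradients of longitudinal and transverse plane waves in the direction $\omega$ lie, respectively, in the spaces
$$
\mathcal V_1(\omega)=\mathbb R\,\omega\otimes\omega,\qquad
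\mathcal V_2(\omega)=\{\eta\otimes\omega:\langle\eta,\omega\rangle=0\}.
$$

LEMMA 2.1 (cf. [12, Lemma 2.2]). *For $\alpha=1,2$, the form $B$ vanishes when all three of its arguments lie in $\mathcal V_\alpha(\omega)$.*

*Proof.* For $\alpha=1$ this is (N). For $\alpha=2$, let $Q$ be the rotation by $\pi$ about $\omega$. Then $QFQ^T=-F$ for $F\in\mathcal V_2(\omega)$, so (1.5) shows that the value in question equals its negative. □

## 3. Proof of the existence theorem

3.1. *Commutation.* A sum over $b+c=a$ runs over the $2^{|a|}$ ways of distributing the letters of $a$ between two subwords.

PROPOSITION 3.1. *If $u$ solves* (1.4), *then*
$$
L\Gamma^au=\sum_{b+c=a}N(\Gamma^bu,\Gamma^cu). \tag{3.1}
$$

*Proof.* By (H) and (1.5), the maps (1.1) satisfy $LRv=s^2RLv$ and $N(Rv,Rw)=s^2RN(v,w)$. Both $L$ and $N$ are also translation invariant. Differentiating at the identity gives
$$
L\Gamma_jv=(\Gamma_j+\gamma_j)Lv,\qquad
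(\Gamma_j+\gamma_j)N(v,w)=N(\Gamma_jv,w)+N(v,\Gamma_jw),
$$
where $\gamma_j=2$ for $\widetilde S$ and $\gamma_j=0$ otherwise. Now induct on $|a|$. □

3.2. *Pointwise estimates.* The next lemma is the only place where the two speeds need to be distinct.

LEMMA 3.1. *For $t>0$ and $x\ne0$, choose $\alpha\in\{1,2\}$ to minimize $|c_\alpha t-r|$. Then, for every $v$,*
$$
\operatorname{dist}\big(\nabla v(t,x),\mathcal V_\alpha(\omega)\big)\lesssim t^{-1}Zv(t,x).
$$

*Proof.* For $\gamma=1,2$, the definitions give
$$
c_\gamma^2t\,(\nabla v_\gamma-\partial_rv_\gamma\otimes\omega)=(K_\gamma v)(I-\omega\otimes\omega),
\qquad
(c_\gamma^2t^2-r^2)\,\partial_rv_\gamma=t\,(K_\gamma v)\omega-r\,Sv_\gamma .
$$
Dividing the second identity by $c_\gamma t+r$, we obtain
$$
t\,|\nabla v_\gamma-\partial_rv_\gamma\otimes\omega|+|c_\gamma t-r|\,|\partial_rv_\gamma|\lesssim Zv. \tag{3.2}
$$
The index $\beta\ne\alpha$ satisfies $|c_\beta t-r|\ge\frac12(c_1-c_2)t$. Hence $t|\nabla v_\beta|\lesssim Zv$, and only $v_\alpha$ remains to be considered.

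By (3.2), $\nabla v_\alpha=p\otimes\omega+O(t^{-1}Zv)$ with $p=\partial_rv_\alpha$. If $\alpha=1$, taking antisymmetric parts gives $|p\wedge\omega|\lesssim t^{-1}Zv$. If $\alpha=2$, taking traces gives $|\langle p,\omega\rangle|\lesssim t^{-1}Zv$. In either case $p\otimes\omega$ is within $O(t^{-1}Zv)$ of $\mathcal V_\alpha(\omega)$. □

In $B(\nabla z,\nabla v,\nabla w)$, replace the three arguments, one at a time, by their orthogonal projections onto $\mathcal V_\alpha(\omega)$. The final expression vanishes by Lemma 2.1, and the three errors are bounded by Lemma 3.1. This proves the null form estimate
$$
t\,|B(\nabla z,\nabla v,\nabla w)|\lesssim Zz\,|\nabla v||\nabla w|+|\nabla z|\,Zv\,|\nabla w|+|\nabla z||\nabla v|\,Zw. \tag{3.3}
$$

3.3. *Sobolev inequalities.* We now estimate the boosts.

LEMMA 3.2. *For every $v$,*
$$
\|Zv\|_6\lesssim X_2(v), \tag{3.4a}
$$
$$
\langle t\rangle\|\nabla v\|_\infty\lesssim X_3(v). \tag{3.4b}
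$$

*Proof.* Row $i$ of $K_\alpha v$ is the vector field $K=c_\alpha^2t\nabla\phi+x\,\partial_t\phi$, with $\phi=v_\alpha^i$. By (2.1),
$$
\nabla\cdot K=(S+3)\partial_t\phi-t\,(Lv_\alpha)^i,\qquad \nabla\wedge K=-\Omega\,\partial_t\phi .
$$
Plancherel's theorem gives $\|\nabla K\|_{H^j}^2=\|\nabla\cdot K\|_{H^j}^2+\|\nabla\wedge K\|_{H^j}^2$. So, by (1.2) and (2.1),
$$
\|\nabla K_\alpha v\|_{H^j}\lesssim X_{j+2}(v),\qquad j=0,1. \tag{3.5}
$$
Since also $\|\nabla Sv_\alpha\|_2\lesssim X_2(v)$, the inequality $\|f\|_6\lesssim\|\nabla f\|_2$ proves (3.4a).

For (3.4b), we start from (2.2), which gives
$$
c_\alpha^2t\,|\nabla v_\alpha|\le|K_\alpha v|+r\,|\partial_tv_\alpha| .
$$
The first term on the right is $\lesssim X_3(v)$ by (3.5), because $\|f\|_\infty\lesssim\|f\|_{W^{1,6}}\lesssim\|\nabla f\|_{H^1}$. For the second, the embedding $H^2\subset L^\infty$ on the cylinder $[r,r+1]\times S^2$, whose constant is independent of $r$, yields
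$$
r^2|f(x)|^2\lesssim\sum_{j+|a|\le2}\int_r^{r+1}\!\!\int_{S^2}|\partial_\rho^j\Omega^af(\rho\theta)|^2\rho^2\,d\theta\,d\rho
\lesssim\sum_{j+|a|\le2}\|\nabla^j\Omega^af\|_2^2 .
$$
With $f=\partial_tv_\alpha$, this gives $r|\partial_tv_\alpha|\lesssim X_3(v)$. Thus $t\|\nabla v\|_\infty\lesssim X_3(v)$. Finally, $\|\nabla v\|_\infty\lesssim\|\nabla v\|_{H^2}\lesssim X_3(v)$. □

PROPOSITION 3.2. *For all $z,v,w$,*
$$
|J(z,v,w)|\lesssim\langle t\rangle^{-1}X_1(z)X_1(v)X_3(w), \tag{3.6a}
$$
$$
|J(z,v,w)|\lesssim\langle t\rangle^{-4/3}\big[X_3(z)X_1(v)+X_1(z)X_3(v)\big]X_3(w). \tag{3.6b}
$$

*Proof.* Inequality (3.6a) follows from (3.4b), and it implies (3.6b) for $t\le1$. For $t\ge1$, integrate (3.3) and apply Hölder's inequality:
$$
t\,|J(z,v,w)|\lesssim\|Zz\|_6\|\nabla v\|_2\|\nabla w\|_3+\|\nabla z\|_2\|Zv\|_6\|\nabla w\|_3+\|\nabla z\|_2\|\nabla v\|_3\|Zw\|_6 .
$$
The $L^6$ norms are bounded by (3.4a). By (3.4b),
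$$
\|\nabla v\|_3\le\|\nabla v\|_2^{2/3}\|\nabla v\|_\infty^{1/3}\lesssim\langle t\rangle^{-1/3}X_3(v),
$$
and likewise for $w$. □

3.4. *The auxiliary norm.* From now on $u$ solves (1.4), $\mu=\kappa-2$, and we abbreviate $E_k=E_k(u(t))$ and $X_k=X_k(u(t))$. Since $\kappa\ge9$, we have $[\kappa/2]+3\le\mu$, and therefore
$$
X_3(\Gamma^cu)\le X_\mu\qquad\text{whenever }|c|\le\kappa/2. \tag{3.7}
$$

LEMMA 3.3. *At any time when $E_\mu$ is sufficiently small, $X_\mu\lesssim E_\mu^{1/2}$ and $X_\kappa\lesssim E_\kappa^{1/2}$.*

*Proof.* Let $k\in\{\mu,\kappa\}$ and $|a|\le k-2$. By (3.1), $|L\Gamma^au|$ is bounded by a sum of products $|\nabla\Gamma^bu||\nabla\Gamma^cu|$ with $|b|+|c|\le k-1$, and we may assume that $|c|\le|b|$. Estimate the first factor in $L^2$, and the second in $L^\infty$ by (3.4b) and (3.7). The result is
$$
X_k\le CE_k^{1/2}(1+X_\mu).
$$
If $CE_\mu^{1/2}\le\frac12$, the case $k=\mu$ gives $X_\mu\le2CE_\mu^{1/2}\le1$. The case $k=\kappa$ then gives $X_\kappa\le2CE_\kappa^{1/2}$. □

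3.5. *Energy estimates.* One identity serves for both the high and the low energy.

PROPOSITION 3.3. *There are constants $C_0,\varepsilon_0>0$ such that, if $\varepsilon<\varepsilon_0$,* (1.6) *holds, and $E_\mu\le2\varepsilon$ on $[0,T)$, then* (1.7) *holds on $[0,T)$.*

*Proof.* Let $k\in\{\mu,\kappa\}$. Since $\frac d{dt}E_1(v)=\int\langle\partial_tv,Lv\rangle\,dx$, formulas (2.3) and (3.1) give
$$
E_k'=-\sum_{|a|\le k-1}\ \sum_{b+c=a}J(\partial_t\Gamma^au,\Gamma^bu,\Gamma^cu).
$$
Call an expression $J(\Gamma^au,\Gamma^bu,\Gamma^cu)$ *admissible* if all three words have length at most $k-1$ and one of them has length at most $k/2$. Here $\partial_t$ counts as a letter. The terms above with $|a|\le k-2$ are admissible.

Suppose that $|a|=k-1$. By the symmetry of $J$, the two terms in which $b$ or $c$ is empty add up to
$$
2J(\partial_t\Gamma^au,\Gamma^au,u)=\frac d{dt}J(\Gamma^au,\Gamma^au,u)-J(\Gamma^au,\Gamma^au,\partial_tu).
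$$
In each of the other terms, $|b|,|c|\le k-2$ and $|b|+|c|=k-1$, and we write
$$
\begin{aligned}
J(\partial_t\Gamma^au,\Gamma^bu,\Gamma^cu)={}&\frac d{dt}J(\Gamma^au,\Gamma^bu,\Gamma^cu)\\
&-J(\Gamma^au,\partial_t\Gamma^bu,\Gamma^cu)-J(\Gamma^au,\Gamma^bu,\partial_t\Gamma^cu).
\end{aligned}
$$
Every $J$ on the right of these two formulas is admissible. Thus
$$
(E_k+P_k)'=Q_k, \tag{3.8}
$$
where $P_k$ and $Q_k$ are fixed linear combinations of admissible expressions.

Apply Proposition 3.2 to each of them, taking for $w$ the argument with the shortest word. By (3.7) and Lemma 3.3, $X_3(w)\lesssim E_\mu^{1/2}$. The other two arguments have $X_1\le E_k^{1/2}$. When $k=\mu$, they also have $X_3\le X_{\mu+2}=X_\kappa\lesssim E_\kappa^{1/2}$. Using (3.6a) for $P_k$ and $Q_\kappa$, and (3.6b) for $Q_\mu$, we find
$$
|P_k|\lesssim\langle t\rangle^{-1}E_\mu^{1/2}E_k,\qquad |Q_k|\lesssim m_kE_k, \tag{3.9}
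$$
where
$$
m_\kappa=\langle t\rangle^{-1}E_\mu^{1/2},\qquad m_\mu=\langle t\rangle^{-4/3}E_\kappa^{1/2}.
$$

For small $\varepsilon_0$ we have $|P_k|\le E_k/2$. Apply Gronwall's inequality to $E_k+P_k$, and use $e^{-2\theta}\le1-\theta\le1+\theta\le e^{\theta}$ for $0\le\theta\le\frac12$ to return to $E_k$. This gives
$$
E_k(t)\le E_k(0)\exp\Big[C\Big(E_\mu^{1/2}(0)+\langle t\rangle^{-1}E_\mu^{1/2}(t)+\int_0^tm_k(s)\,ds\Big)\Big]. \tag{3.10}
$$
For $k=\kappa$, the exponent is at most $C_1\sqrt\varepsilon\,(1+\log\langle t\rangle)$. If $C_1\sqrt{\varepsilon_0}\le\frac13$, it follows that
$$
E_\kappa(t)\le2E_\kappa(0)\langle t\rangle^{C_1\sqrt\varepsilon},
\qquad\text{and so}\qquad
E_\mu^{1/2}(t)\le E_\kappa^{1/2}(t)\le\sqrt2\,E_\kappa^{1/2}(0)\langle t\rangle^{1/6}.
$$
Since $\langle t\rangle^{-7/6}$ is integrable, the exponent in (3.10) for $k=\mu$ is therefore at most $C_2E_\kappa^{1/2}(0)$. Neither $C_1$ nor $C_2$ depends on $\varepsilon$ or $T$. With $C_0=\max(C_1,C_2)$, hypothesis (1.6) gives $E_\mu(t)\le\varepsilon$. □

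3.6. *Conclusion of the proof.* What remains is the usual local theory. Equation (1.4) reads $\partial_t^2u=\nabla\cdot W'(\nabla u)$, with
$$
W(F)=\tfrac12c_2^2|F|^2+\tfrac12(c_1^2-c_2^2)(\operatorname{tr}F)^2+\tfrac13B(F,F,F).
$$
For $U=(p,F)=(\partial_tu,\nabla u)$ it becomes
$$
\partial_tp=\nabla\cdot W'(F),\qquad W''(F)(\partial_tF-\nabla p)=0.
$$
This system is symmetric hyperbolic in a ball $|U|\le\delta$ on which $W''$ is positive definite. We use three standard facts about such systems; see [5] and [10, Chapter 2] for the first two, and [2] for the third.

(i) Data in $C_0^\infty$ with $\|U(0)\|_\infty\le\delta/2$ have a smooth local solution, compactly supported in $x$. It can be continued as long as $\|U\|_\infty\le\delta/2$ and $\|\partial U\|_\infty$ stays bounded.

(ii) Let $U,V\in C([0,T];L^2)$ be bounded Lipschitz solutions with $|U|\le\delta$. Then $\|U(t)-V(t)\|_2\le C\|U(0)-V(0)\|_2$, where $C$ depends only on $T$ and their $W^{1,\infty}$ norms.

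(iii) For a linear symmetric hyperbolic system with bounded Lipschitz coefficients and a source in $L^\infty([0,T];L^2)$, every weak solution in $L^\infty([0,T];L^2)$ belongs to $C([0,T];L^2)$.

Suppose first that the data are in $C_0^\infty$. By (1.6), $E_\mu(0)\le\varepsilon$. Proposition 3.3 and the continuity of $E_\mu$ show that (1.7) holds as long as the solution exists. Moreover, $\|U\|_\infty+\|\partial U\|_\infty\lesssim E_4^{1/2}\le\sqrt\varepsilon$. After decreasing $\varepsilon_0$, (i) shows that the solution is global.

Now let $\partial u(0)\in H^{\kappa-1}_\Lambda$. Hardy's inequality gives $\langle r\rangle^{-1}\Lambda^au(0)\in L^2$ for $|a|\le\kappa-1$. Hence multiplying by a radial cut-off $\chi(x/n)$ and mollifying produces $C_0^\infty$ data with $\partial u_n(0)\to\partial u(0)$ in $H_\Lambda^{\kappa-1}$.

When time derivatives are eliminated by the equation, each $\partial\Gamma^au(0)$ with $|a|\le\kappa-1$ becomes a sum of products of $\Lambda$-derivatives of $\partial u(0)$, of total order at most $\kappa-1$. In each product, all factors but the highest are controlled in $L^\infty$ by $H^2\subset L^\infty$. Thus $E_k(u_n(0))\to E_k(u(0))$ for $k\le\kappa$, and the approximate data satisfy (1.6) with numbers $\varepsilon_n\to\varepsilon$.

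For large $n$, the solutions $u_n$ are therefore global and obey (1.7) with $\varepsilon_n$. By (ii), $\partial u_n$ converges in $C([0,T];L^2)$ for every $T$. The limit $u$ solves (1.4), and it satisfies (1.7) for almost every $t$ by weak lower semicontinuity. For $1\le|a|\le\kappa-1$, (3.1) reads
$$
\partial_t^2\Gamma^au-\nabla\cdot\big(W''(\nabla u)\nabla\Gamma^au\big)=\sum_{\substack{b+c=a\\ |b|,|c|<|a|}}N(\Gamma^bu,\Gamma^cu)\in L^\infty([0,T];L^2).
$$
By (iii), $\partial\Gamma^au\in C([0,T];L^2)$, so (1.7) holds for every $t$. Cutting off in $x$ as before, and mollifying in $x$ and forward in $t$, shows that $u\in\dot H^\kappa_\Gamma(T)$. Uniqueness in this space follows from (ii). This proves Theorem 1.1. □
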